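\documentclass[letterpaper,12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{nparagraph}[1][]{\par\medskip\refstepcounter{theorem}\noindent\textbf{\thetheorem. #1}\ }{\par\medskip}
\numberwithin{equation}{subsection}

\def\g{\mathfrak{g}}
\def\bb{\mathfrak{b}}
\def\KK{\mathbb{K}}
\def\NN{\mathbb{N}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exp}{Exp}
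\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}

\title{Localization and Krull dimension of quantum groups $U_q(\g)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra of rank $r$ with $n$ positive roots, and $\bb$ a Borel subalgebra.
Beilinson--Bernstein localization (\cite{BB}) turns left ideals of $U\g$ into monodromic $D$-modules on the base affine space $G/N$.
The dimension of a non-zero coherent $D$-module there lies between $n+r$ and $2(n+r)$, which leaves limited room for descending chains.
This is the reason why the Krull dimension of $U\g$, in the sense of Gabriel and Rentschler, equals $\dim\bb=n+r$.
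The equality was proved for $\mathfrak{sl}_2$ by Smith (\cite{Sm1}), remained a conjecture for two decades (see \cite{Sm2}), and was
established by Levasseur (\cite{Lev}) with the help of \cite{BBP}. Ardakov and Grojnowski (\cite{AG}) gave a second proof by localization,
which also applies to affinoid enveloping algebras. Finite $W$-algebras of type $A$ are treated in \cite{FHJS}.

For the quantum group $U_q(\g)$, with $q$ not a root of unity, the problem has to our knowledge remained open. The case of $\mathfrak{sl}_2$
is covered by the theory of generalized Weyl algebras (\cite{BvO}). Quantum localization theorems are available
(\cite{Jo}, \cite{LR}, \cite{Tan}, \cite{BK}), but the other half of the argument, the Bernstein inequality, does not carry over.
Symbols of quantum differential operators do not commute, and the inequality is false already for the quantum Weyl algebra
$xy-qyx=1$, which has one-dimensional modules.

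In this paper we solve the problem. We show (\ref{cor_U}) that for every semisimple $\g$ and every $q$ of infinite order in a field of characteristic $0$
$$
\Kdim U_q(\g)=\dim\bb .
$$
This is a special case of the main theorem (\ref{thm_main}), which concerns factor rings. If $L(\lambda)$ is a simple highest weight module
over an extension of the ground field $k$, then
$$
\Kdim\, U_q(\g)/\Ann L(\lambda)\ =\ \GKdim L(\lambda)+\mathrm{tr.deg}_k\,k(\lambda).
$$
For transcendental $q$ all prime ideals are of this form, by a theorem of Joseph and Letzter, so we obtain the Krull dimension of
every factor ring (\ref{cor_all}). Only this last corollary needs $q$ to be transcendental. Along the way we prove a Bernstein inequality
on the quantum flag variety (\ref{thm_bernstein}).

Our emphasis on conservativity is suggested by the monadic approach to localization of Ben-Zvi and Nadler (\cite{BN}), in the form which Pimenov (\cite{Pim})
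uses for Lie super-algebras. There one does not ask for an equivalence at a chosen regular weight. One localizes at all weights together and
checks that the functor is conservative on finitely generated modules, by a reduction to the classical situation. In \cite{Pim} the classical
situation is the even subgroup. Here conservativity is checked using finite dimensional modules, whose characters do not depend on $q$.
We do not need the Barr--Beck theorem itself, but only the analogous statement for subobjects: a proper inclusion of left ideals remains proper after localization.

\medskip\noindent\textbf{Outline of the paper.}
The first section introduces the algebra whose graded modules play the role of $D$-modules, and explains how a gap in growth bounds Krull dimension.
It ends with the Bernstein inequality, which we obtain by averaging the rank of a trace form over a grid of central characters.

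In the second section we define localization and prove that it is conservative. We then localize left ideals, estimate the growth of the result from above,
and deduce the main theorem. The last subsection spells out the case of $\mathfrak{sl}_2$.

\section{$D$-modules on the quantum flag variety}

\subsection{Notations and setting}
Unless stated otherwise $k$ is an uncountable algebraically closed field of characteristic $0$, and $q\in k^\times$ is not a root of unity.

\begin{nparagraph}[The quantum group.]
Let $Q\subset P$ be the root and weight lattices of $\g$, with simple roots $\alpha_i$, fundamental weights $\omega_i$ and the corresponding monoids $Q^+$, $P^+$.
Let $W$ be the Weyl group and $\rho=\sum\omega_i$. The invariant form is normalized so that $d_i=(\alpha_i,\alpha_i)/2$ equals $1$ for short roots, and
$\|\cdot\|$ is its norm. We fix a root of $q$ so that $q^{(\mu,\nu)}$ is defined for all $\mu,\nu\in P$.

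We write $U$ for the simply connected form of $U_q(\g)$, with generators $E_i$, $F_i$ and $K_\mu$, $\mu\in P$. Put $K_i=K_{\alpha_i}$. The coproduct is
$$
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_\mu=K_\mu\otimes K_\mu,
$$
and the adjoint action is $\ad(u)a=\sum u_{(1)}aS(u_{(2)})$. The subalgebra generated by the $F_i$ is $U^-$.
Let $U_t$ be the span of words of length at most $t$ in $E_i$, $F_i$, $K_{\pm\omega_i}$. A subscript $O(t)$ stands for $Ct$, where $C$ is independent of $t\ge1$
and of all data that vary with $t$.

Let $T$ be the torus with character lattice $P$, so that $k[T]$ has basis $e^\mu$, $\mu\in P$. For $\nu\in P$ denote by $q^\nu\in T$ the point
with $e^\mu(q^\nu)=q^{(\mu,\nu)}$. The map $\nu\mapsto q^\nu$ is injective. Put $\Alt f=\sum_w \mathrm{sgn}(w)\,wf$ and $\delta=\Alt e^\rho$.
\end{nparagraph}

\begin{nparagraph}[Standard facts.]
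\label{facts}
We use the following results, see \cite[Chapters 5--8]{Jan}, \cite{JL1} and \cite{VY}.
\begin{enumerate}[a)]
\item Finite dimensional modules, always assumed to be of type $1$, are semisimple. The simple ones $V(\mu)$, $\mu\in P^+$, have the classical characters,
and their direct sum is a faithful module.
\item The center $Z$ of $U$ is identified with $k[T]^W$, in such a way that $z\in Z$ acts on a module of highest weight $\lambda\in T$ by $z(\lambda^2q^{2\rho})$.
The highest weight of $V(\mu)$ is $q^\mu$. We will refer to a central character by any point of the corresponding $W$-orbit in $T$.
\item The space $\ad(U)K_{-2\mu}$ is finite dimensional for $\mu\in P^+$.
\end{enumerate}
The identification in (b) respects degrees up to a constant factor. If $z\in Z\cap U_t$, then its exponents as a function on $T$ have norm $O(t)$.
Conversely, an invariant function with exponents of norm at most $t$ is a polynomial of degree $O(t)$ in the fundamental characters, so it lies in $U_{O(t)}$.

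Let $\cE$ be the $\ad(U)$-module generated by $1$, $K_{-2\rho}$ and all $K_{-2\omega_i}$. It is finite dimensional and contains $E_iK_{-2\rho}$ and $F_iK_iK_{-2\rho}$.
Its powers $\cE^t\subset U_{O(t)}$ are $\ad$-stable, with weights of norm $O(t)$. A word in $U_t$ is proportional to a product of at most $t$ elements
$E_iK_{-2\rho}$, $F_iK_iK_{-2\rho}$, followed by some $K_\nu$ with $\|\nu\|=O(t)$. Hence for a suitable integer $C$
\begin{equation}
\label{eq_finite}
U_t\ \subset\ \sum_{\kappa}\ \cE^{O(t)}\,K_{\kappa+2Ct\rho},
\end{equation}
where $\kappa$ runs over a fixed set of representatives of $P/2P$.
\end{nparagraph}

We will need central elements of small degree which separate central characters.

\begin{lemma}
\label{lemma_interp}
Let $\KK\supset k$ be an algebraically closed field and $B\subset\KK$ a finitely generated $k$-subalgebra, with filtration $B_t$ by the degree in some finite set of generators.
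Fix $x\in T(B)$. For any $t\ge1$ and $\nu_0\in P$ with $\|\nu_0\|\le t$ there is an element $z\in B_{O(t)}\otimes(Z\cap U_{O(t)})$ such that
\begin{enumerate}[a)]
\item $z(xq^{2\nu_0})\ne0$;
\item if $\|\nu\|\le t$ and $xq^{2\nu}\notin W(xq^{2\nu_0})$, then $z$ lies in the $|W|$-th power of the maximal ideal of $\KK\otimes Z$ given by $xq^{2\nu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each coordinate $e^{\omega_i}$ takes $O(t)$ values on the set $\Xi=\{w(xq^{2\nu}) : w\in W,\ \|\nu\|\le t\}$, and these values are $k$-multiples of a fixed finite set of elements of $B$.
Put
$$
f=\prod_i\prod_c\,(e^{\omega_i}-c)^{|W|^2},\qquad z=\sum_{w\in W}wf,
$$
where $c$ runs over the values of $e^{\omega_i}$ on $\Xi$ other than $e^{\omega_i}(xq^{2\nu_0})$. The function $f$ is non-zero at $xq^{2\nu_0}$ and vanishes to order at least $|W|^2$
at the other points of $\Xi$. This gives (a), and the degree bound is clear. Let $\mathfrak m$ be a maximal ideal as in (b). Since $\KK[T]/\mathfrak m\KK[T]$ has dimension $|W|$,
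we have $z\in\mathfrak m^{|W|}\KK[T]$. Averaging over $W$ gives $z\in\mathfrak m^{|W|}$.
\end{proof}

\begin{nparagraph}[Krull dimension.]
The deviation $\dev\cP$ of a poset is $-\infty$ if $\cP$ has no strict inequalities. For $j\ge0$ one has $\dev\cP\le j$ if in every descending chain all but finitely many of the intervals between
consecutive terms have deviation less than $j$. The Krull dimension $\Kdim$ of a ring is the deviation of its poset of left ideals (\cite[Chapter 6]{MR}).
If there is a strictly monotone map $\cP\to\cP'$, then $\dev\cP\le\dev\cP'$.
\end{nparagraph}

\subsection{Growth of left ideals}
\label{ss_growth}

\begin{nparagraph}[The algebra $R$.]
The algebra of functions on the quantum base affine space is $A=\bigoplus_{\mu\in P^+}A_\mu$, where $A_\mu=V(\mu)$. Its product is given by the $U$-linear maps
$V(\mu)\otimes V(\nu)\to V(\mu+\nu)$ that match the highest weight vectors. Let $R=A\otimes U$ be the smash product, so that $ua=\sum(u_{(1)}\cdot a)u_{(2)}$.
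It is graded by $P^+$. For a $U$-module $M$ we have $R\otimes_UM=\bigoplus_\mu V(\mu)\otimes M$.

Choose generators $u_1,\dots,u_p$ of $R$ in the following order: weight bases of all $A_{\omega_i}$, the elements $K_{\pm\omega_i}$, Lusztig's root vectors $F_\beta$,
and Lusztig's root vectors $E_\beta$. The last two families are listed in the convex order given by a reduced expression of the longest element of $W$.
Generators of the first two kinds have degree $1$. The elements $E_\beta$, $F_\beta$ have degree $\ell\cdot\hgt\beta$, where the integer $\ell$ exceeds the length of each $K_i^{\pm1}$
as a word in the $K_{\pm\omega_j}$. Let $R_t$ be the span of words of degree at most $t$.

Put $\theta(u_j)=(\rho,\nu)^2$ if $u_j\in A$ has weight $\nu$, and $\theta(u_j)=0$ otherwise. The \emph{exponent} of a word is the element of $\NN^p$ which counts its letters.
Both $\deg$ and $\theta$ extend additively to exponents. We order $\NN^p$ by increasing degree, then by decreasing $\theta$, and then lexicographically.
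This is a well-order $\prec$ compatible with addition. The construction combines the filtration of De Concini and Kac (\cite{DK}) with a variant of the one in \cite[I.8]{BG}.
\end{nparagraph}

\begin{lemma}
\label{lemma_commute}
For $i\ne j$ there is $c\in k^\times$ such that $u_iu_j-c\,u_ju_i$ is a linear combination of words with exponent smaller than that of $u_iu_j$.
\end{lemma}
\begin{proof}
The $K_{\pm\omega_i}$ commute with all generators up to a scalar. For two vectors $E_\beta$, $E_{\beta'}$ the Levendorskii--Soibelman relation (\cite[I.6.10]{BG})
expresses a $q$-commutator through monomials of the same weight in the root vectors lying strictly between them. These monomials have the same degree and are lexicographically smaller.
The same holds for $F_\beta$, $F_{\beta'}$.

In $[E_\beta,F_{\beta'}]$ each term has at least one pair $E_i$, $F_i$ replaced by $K_i^{\pm1}$, which lowers the degree. For $a\in A_{\omega_j}$ we have
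$E_ia=(K_i\cdot a)E_i+E_i\cdot a$ and $F_ia=aF_i+(F_i\cdot a)K_i^{-1}$. So root vectors commute with $a$ up to a scalar and terms of lower degree.

Finally, let $a\in A_{\omega_i}$ and $a'\in A_{\omega_j}$ have weights $\nu$ and $\nu'$, where $(\rho,\nu)\ge(\rho,\nu')$. The product $A_{\omega_i}\otimes A_{\omega_j}\to A_{\omega_i+\omega_j}$ is
proportional to the braiding followed by the product in the other order. By triangularity of the $R$-matrix, $aa'-c\,a'a$ is a sum of products of vectors of weights $\nu'-\beta$ and $\nu+\beta$,
with $\beta\in Q^+\setminus0$. These products have the same degree and larger $\theta$.
\end{proof}

\begin{nparagraph}[Leading exponents.]
By the lemma, a word of exponent $\gamma$ is a non-zero multiple of $u^\gamma=u_1^{\gamma_1}\cdots u_p^{\gamma_p}$ modulo the span $R_{\prec\gamma}$ of words with smaller exponent. In particular
\begin{equation}
\label{eq_Rt}
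R_t\ \subset\ \sum_{\|\mu\|=O(t)}A_\mu\otimes U_{O(t)}.
\end{equation}
For a left ideal $J\subset R$ put $\Exp J=\{\gamma : u^\gamma\in J+R_{\prec\gamma}\}$. This set is stable under addition of $\NN^p$, so it defines a monomial ideal $\mathrm{in}\,J$
in the commutative polynomial ring $k[\NN^p]$. The monomials $u^\gamma$ with $\gamma\notin\Exp J$ and $\deg\gamma\le t$ form a basis of $R_t/(J\cap R_t)$.

Consequently, for $J'\subset J$ the dimension of $(J\cap R_t)/(J'\cap R_t)$ is the number of elements of $\Exp J\setminus\Exp J'$ of degree at most $t$.
If $J'\ne J$, then for large $t$ it lies between two positive multiples of $t^d$, where $d$ is the dimension of the support of $\mathrm{in}\,J/\mathrm{in}\,J'$.
We call $d$ the \emph{growth degree} and denote it by $\gd(J/J')$. The same reasoning applies to $U$ and to $U^-$. It shows that they are Noetherian, and that their cyclic modules have integer growth degrees.
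\end{nparagraph}

\begin{proposition}
\label{prop_gap}
Let $\cN\subset R$ be a left ideal, and let $I\mapsto\hat I$ be a monotone map from a poset $\cP$ to left ideals of $R$ containing $\cN$.
Assume that $\gd(\hat I/\hat I')\ge e$ whenever $I'<I$. Then $\dev\cP\le\gd(R/\cN)-e$.
\end{proposition}
\begin{proof}
In a descending chain of submodules of a finitely generated $k[\NN^p]$-module of dimension at most $d$, only finitely many factors have dimension $d$.
Indeed, the lengths at the finitely many $d$-dimensional primes of the support are finite and additive. An interval $[I',I]$ with $\gd(\hat I/\hat I')<e$ is a point.
By induction on $j\ge0$, an interval with $\gd(\hat I/\hat I')\le e+j$ has deviation at most $j$. The same step applied to $k[\NN^p]/\mathrm{in}\,\cN$ gives the claim.
\end{proof}

\subsection{The Bernstein inequality}

\begin{definition}
Let $x\in T(k)$. A graded $R$-module $\cM=\bigoplus_{\mu\in P^+}\cM_\mu$ has \emph{monodromy} $x$ if every vector of $\cM_\mu$ is killed by a power of the maximal ideal of $Z$ given by $xq^{2\mu}$.
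\end{definition}

These modules are our substitute for twisted $D$-modules on the quantum flag variety, compare \cite{LR} and \cite{Tan}. We will not use the results of those papers.

\begin{nparagraph}[Trace form.]
For an $\ad$-finite element $a\in U$ let $a^\natural$ be its projection to the $\ad$-invariants, that is, to $Z$. Consider the $Z$-valued form $(a,b)\mapsto(ab)^\natural$ on $\cE^t$.
Its classical counterpart goes back to \cite{PRV}. Denote by $\varrho_t(y)$ the rank of the form evaluated at $y\in T(k)$.
The first lemma is modeled on Joseph's well-known proof of the Bernstein inequality for the Weyl algebra.
\end{nparagraph}

\begin{lemma}
\label{lemma_rank_growth}
There is a constant $C$ with the following property. If $M$ is a $U$-module with central character $y$ and $0\ne m\in M$, then $(\dim U_{Ct}\,m)^2\ge\varrho_t(y)$ for all $t\ge1$.
\end{lemma}
\begin{proof}
The $\ad$-module $\cE^{2t}$ is a sum of modules $V(\eta)$ with $\|\eta\|=O(t)$. Lemma \ref{lemma_interp} with $B=k$, $x=q^{2\rho}$ and $\nu_0=0$ gives, after rescaling, an element $z\in Z\cap U_{O(t)}$
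which acts by $1$ on $V(0)$ and by $0$ on the other $V(\eta)$. So for $a,b\in\cE^t$
$$
(ab)^\natural=\ad(z)(ab)\ \in\ U\,b\,U_{C't},
$$
with a constant $C'$. If $b$ kills $U_{C't}m$, then $(ab)^\natural m=0$, and therefore $(ab)^\natural(y)=0$ for all $a\in\cE^t$. Choose $C\ge C'$ with $\cE^tU_{C't}\subset U_{Ct}$.
We have shown that $\varrho_t(y)$ is at most the rank of the map $\cE^t\to\Hom_k(U_{C't}m,\,U_{Ct}m)$.
\end{proof}

\begin{lemma}
\label{lemma_generic_rank}
There is $\varepsilon>0$ such that $\max_y\varrho_t(y)\ge\varepsilon t^{2n}$ for all $t\ge 1$.
\end{lemma}
\begin{proof}
Let $V=V(s\rho)$, which has dimension $(s+1)^n$. The operator $K_{-2\rho}$ has at most $Cs+1$ eigenvalues on $V$, and the eigenvalue on the highest weight line is simple.
Hence for $s=\lfloor t/C\rfloor$ the projector onto this line lies in the image of $\cE^t$. In $\End V\cong V\otimes V^*$ the projector is the product of a highest and a lowest weight vector,
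so it generates $\End V$ under the adjoint action. Thus $\cE^t\to\End V$ is surjective.

At the central character of $V$ the trace form is the pullback of the form $(a,b)\mapsto \mathrm{tr}_q(ab)/\mathrm{tr}_q(1)$ on $\End V$, where $\mathrm{tr}_q$ is the $\ad$-invariant quantum trace.
This form is non-degenerate, so the rank is $(s+1)^{2n}$.
\end{proof}

To pass from one good central character to many, we use the Schwartz--Zippel lemma with multiplicities (\cite{DKSS}). It states that if $f$ is a non-zero polynomial of degree at most $d$
in $r$ variables and $\Sigma\subset k$ has $s$ elements, then the orders of vanishing of $f$ at the points of $\Sigma^r$ add up to at most $ds^{r-1}$.

\begin{theorem}
\label{thm_bernstein}
Let $\cM$ be a graded $R$-module with monodromy $x$, and let $m\in\cM_0$ satisfy $A_\mu m\ne0$ for all regular $\mu\in P^+$. Then there is $\varepsilon>0$ such that
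$\dim R_t\,m\ge\varepsilon t^{n+r}$ for all large $t$.
\end{theorem}
\begin{proof}
Fix $t$ and put $\varrho=\max_y\varrho_t(y)$. After multiplication by a common monomial, the entries of the Gram matrix of the trace form on $\cE^t$ are polynomials in
$e^{\omega_1},\dots,e^{\omega_r}$ of degree at most $C_1t$, where $C_1$ is an integer constant. Choose a non-zero minor $f$ of size $\varrho$. Then $\deg f\le C_1t\varrho$,
and $f$ vanishes at each $y\in T(k)$ to order at least $\varrho-\varrho_t(y)$.

Let $s=4C_1t$ and consider the $s^r$ weights
$$
\mu=s\mu_0+\sum_i j_i\,\frac{6}{d_i}\,\alpha_i,\qquad 0\le j_i<s.
$$
Here $\mu_0$ is a fixed multiple of $\rho$, large enough for all these weights to be dominant and regular. We have $e^{\omega_i}(xq^{2\mu})=c_i\,q^{12j_i}$, with $c_i\ne0$ independent of $j_1,\dots,j_r$.
So up to a rescaling of coordinates the points $xq^{2\mu}$ form a grid $\Sigma^r$ with $|\Sigma|=s$, and
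$$
\sum_\mu\bigl(\varrho-\varrho_t(xq^{2\mu})\bigr)\ \le\ C_1t\varrho\,s^{r-1}\ =\ \varrho\,s^r/4 .
$$
It follows that $\varrho_t(xq^{2\mu})\ge\varrho/2$ for at least half of the weights $\mu$.

For each such $\mu$ choose $0\ne m_\mu\in A_\mu m$. A power of the maximal ideal $\mathfrak m$ of $xq^{2\mu}$ kills $Um_\mu$, so $m_\mu$ has non-zero image in $Um_\mu/\mathfrak m Um_\mu$.
Lemma \ref{lemma_rank_growth} gives $\dim U_{Ct}m_\mu\ge\sqrt{\varrho/2}$. The spaces $U_{Ct}m_\mu$ lie in $R_{O(t)}m$ and in different graded components. Hence
$\dim R_{O(t)}m\ge\frac12s^r\sqrt{\varrho/2}$, and lemma \ref{lemma_generic_rank} finishes the proof.
\end{proof}

\begin{remark}
\begin{enumerate}[a)]
\item The exponent is optimal. The module $A$ has monodromy $q^{2\rho}$ and growth degree $n+r$.
\item The theorem places no dominance, regularity or integrality condition on $x$.
\end{enumerate}
\end{remark}

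\section{Ideals of quantum groups}

\subsection{Localization of $U$-modules}

Everything in this subsection also applies with $k$ replaced by an algebraically closed extension. We begin with the quantum versions of a theorem of Kostant (\cite{Kos}) and of the
weight argument from \cite{BB}.

\begin{lemma}
\label{lemma_kostant}
Let $V$ be finite dimensional, and let $M$ be killed by a power of the maximal ideal of $Z$ given by $x\in T$. Then $Z$ acts on $V\otimes M$ through a finite dimensional quotient,
whose characters are among the $xq^{2\nu}$, for $\nu$ a weight of $V$.
\end{lemma}
\begin{proof}
For $z\in Z$ consider the polynomial $\prod_\nu\bigl(X-z(yq^{2\nu})\bigr)$. Its coefficients are $W$-invariant functions of $y$, and we let them act as elements of $1\otimes Z$.
Substituting $X=\Delta(z)$ we get an element of $\End V\otimes U$ which kills all the semisimple modules $V\otimes V(\eta)$. By \ref{facts}(a) this element is zero.
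So each $z$ is algebraic on $V\otimes M$, with eigenvalues among the $z(xq^{2\nu})$. Since $Z$ is finitely generated, the lemma follows.
\end{proof}

We call $x\in T$ \emph{dominant} if $xq^{2\beta}\notin Wx$ for all $\beta\in Q^+\setminus0$. Since $q$ has infinite order, the relation $x\le xq^{2\beta}$, $\beta\in Q^+$, is a partial order.
So every $W$-orbit contains a dominant point.

\begin{lemma}
\label{lemma_dominant}
Let $x$ be dominant, $\mu\in P^+$ and $\nu$ a weight of $V(\mu)$. If $xq^{2\nu}=w(xq^{2\mu})$, then $wx=x$ and $\nu=w\mu$.
\end{lemma}
\begin{proof}
We have $w^{-1}x=xq^{2\beta}$ with $\beta=\mu-w^{-1}\nu\in Q^+$. Hence $\beta=0$.
\end{proof}

\begin{nparagraph}[The localization functor.]
Let $M$ have central character $x$, where $x$ is dominant. By lemma \ref{lemma_kostant} we can write
$$
V(\mu)\otimes M=\Loc_x(M)_\mu\oplus C_\mu,
$$
where the first summand is the generalized eigenspace of $Z$ for $xq^{2\mu}$, and $C_\mu$ is the sum of the others.

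The space $\bigoplus_\mu C_\mu$ is an $R$-submodule of $A\otimes M$. Indeed, $A_{\mu'}C_\mu$ is a quotient of $V(\mu')\otimes C_\mu$. Its central characters are therefore of the form $xq^{2(\nu+\nu')}$,
where $\nu$, $\nu'$ are weights of $V(\mu)$, $V(\mu')$ and $xq^{2\nu}\notin W(xq^{2\mu})$. Suppose that $xq^{2(\nu+\nu')}=w(xq^{2(\mu+\mu')})$. As in lemma \ref{lemma_dominant}, we get $wx=x$ and
$(\mu-w^{-1}\nu)+(\mu'-w^{-1}\nu')=0$. Both terms lie in $Q^+$, so $\nu=w\mu$ and $xq^{2\nu}=w(xq^{2\mu})$, a contradiction.

Thus $\Loc_x(M)=\bigoplus_\mu\Loc_x(M)_\mu$ is a quotient of the $R$-module $A\otimes M$, and it has monodromy $x$. We now show that this functor is conservative, also for singular $x$.
\end{nparagraph}

\begin{proposition}
\label{prop_conservative}
Let $M\ne0$ have central character $x$, with $x$ dominant. Then $\Loc_x(M)_\mu\ne0$ for every regular $\mu\in P^+$.
\end{proposition}
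\begin{proof}
Let $V=V(\mu)$. For $z\in Z$ consider the partial quantum trace
$$
z^V=\sum\mathrm{tr}_V(K_{2\rho}z_{(1)})\,z_{(2)}\in U.
$$
If $z$ kills $V\otimes M$, then $z^V$ kills $M$. On $V(\eta)$ the element $z^V$ acts by a scalar, namely the quantum trace of $z$ on $V\otimes V(\eta)$ divided by the quantum dimension
$\delta(q^{2(\eta+\rho)})/\delta(q^{2\rho})$ of $V(\eta)$. By Brauer's formula for tensor product multiplicities, this scalar is the value at $y=q^{2(\eta+\rho)}$ of
\begin{equation}
\label{eq_trace}
\frac1{\delta(y)}\sum_\nu\dim V_\nu\cdot(z\delta)(yq^{2\nu}).
\end{equation}
The sum is anti-invariant in $y$, so (\ref{eq_trace}) lies in $k[T]^W=Z$. By \ref{facts}(a), $z^V$ is equal to this element of $Z$.

Assume that $\Loc_x(M)_\mu=0$. Let $\mathfrak a\subset Z$ be the product of the maximal ideals of those points $xq^{2\nu}$, with $V_\nu\ne0$, which do not lie in $W(xq^{2\mu})$.
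Fix $s$ greater than the order of vanishing of $\delta$ at $x$, and such that $\mathfrak a^s$ kills $V\otimes M$. We will reach a contradiction by finding $z\in\mathfrak a^s$ with $z^V(x)\ne0$.

Write $e^\rho=\sum_{x'\in Wx}f_{x'}$, where $f_{x'}$ vanishes to order at least $s$ on $Wx\setminus\{x'\}$. The regular functions $\Alt(f_{x'})/\delta$ add up to $1$, so one of them is non-zero at $x$.
Replacing this $f_{x'}$ by a $W$-translate, we obtain $f\in k[T]$ which vanishes to order at least $s$ on $Wx\setminus\{x\}$ and satisfies $(\Alt(f)/\delta)(x)\ne0$.

By lemma \ref{lemma_dominant} and the regularity of $\mu$, the point $xq^{2\mu}$ has trivial stabilizer. So $\delta$ is non-zero and $T\to T/W$ is \'etale at this point.
We can therefore choose $z\in\mathfrak a^s$ so that $g(y)=(z\delta)(yq^{2\mu})$ agrees with $f$ to order $s$ at $x$. If $wx\ne x$, then $xq^{2w\mu}\notin W(xq^{2\mu})$ by the same lemma,
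so $g$ vanishes to order at least $s$ at $w^{-1}x$. Hence $\Alt g$ and $\Alt f$ agree to order $s$ at $x$.

The terms of the sum in (\ref{eq_trace}) with $\nu\in W\mu$ add up to $\Alt g$. The remaining terms vanish to order at least $s$ at $x$, again by lemma \ref{lemma_dominant}.
By the choice of $s$ we conclude that $z^V(x)=(\Alt(f)/\delta)(x)\ne0$.
\end{proof}

\begin{corollary}
\label{cor_bernstein}
Let $M=Um$ be a non-zero module with central character $x$, with $x$ dominant. Then the subspace $R_t\,m\subset\Loc_x(M)$ has dimension at least $\varepsilon t^{n+r}$, for some $\varepsilon>0$ and all large $t$.
\end{corollary}
\begin{proof}
The subspace $V(\mu)\otimes m$ generates the $U$-module $V(\mu)\otimes M$. So $A_\mu m\ne0$ in $\Loc_x(M)$ for regular $\mu$, and theorem \ref{thm_bernstein} applies.
\end{proof}

\subsection{Localization of left ideals}

\begin{nparagraph}[The ideals $I_\lambda$.]
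\label{par_ideals}
Let $\KK\supset k$ be an algebraically closed field and $\lambda\in T(\KK)$. Let $L=L(\lambda)$ be the simple $(\KK\otimes U)$-module with highest weight vector $v$ of weight $\lambda$.
Its central character is $x_\lambda=\lambda^2q^{2\rho}$. Put $I_\lambda=\Ann_UL$.

Let $B\subset\KK$ be the $k$-algebra generated by the values $e^{\pm\omega_i}(\lambda)$, and $B_t$ the span of monomials of degree at most $t$ in them. It is a finite module over the image of $Z$.
Let $b$ be its transcendence degree, so that $\dim_kB_t=O(t^b)$. Let $a=\GKdim L$, which is the growth degree of
$\sum_{\hgt\beta\le t}\dim_\KK L_{\lambda q^{-\beta}}$. We set
$$
d(\lambda)=a+b.
$$

Denote by $\varphi_\lambda(u)\in B$ the coefficient of $v$ in $uv$. We have $\varphi_\lambda(U_t)\subset B_{O(t)}$, and $I_\lambda$ is the largest two-sided ideal in the kernel of $\varphi_\lambda$.
The anti-automorphism of $U$ which exchanges $E_i$ with $F_i$ and fixes all $K_\mu$ preserves $\varphi_\lambda$. So $U/I_\lambda$ is isomorphic to its opposite ring, and its Krull dimension
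can also be computed with right ideals.
\end{nparagraph}

\begin{nparagraph}[Localization at all dominant points.]
An element $h\in A_\mu\otimes U$ defines a $\KK$-linear map $L\to V(\mu)\otimes L$, $l\mapsto hl$. Let $\cN=\bigoplus\cN_\mu$ be the kernel of the resulting map
$$
R\ \to\ \bigoplus_{x}\Hom_\KK\bigl(L,\Loc_x(L)\bigr),
$$
where $x$ runs over all dominant points of $Wx_\lambda$. It is a graded left ideal of $R$. For a left ideal $I\subset U$ containing $I_\lambda$ we put
$$
\hat I=\cN+A\otimes I.
$$
We keep all the dominant points because it depends on a specialization of $\lambda$ which of them remain dominant.
\end{nparagraph}

\begin{lemma}
\label{lemma_zeta}
Let $x_0\in T(k)$ be dominant and $\mu\in P^+$. Let $Z\otimes Z$ act on $R$ by left and right multiplication. Then there is $\zeta\in Z\otimes Z$ such that
$\zeta(x_0q^{2\mu},x_0)\ne0$ and $\zeta\,\cN_\mu\subset A_\mu\otimes I_\lambda$.
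\end{lemma}
\begin{proof}
Call a weight $\nu$ of $V(\mu)$ \emph{discarded} if $x_\lambda q^{2\nu}$ does not lie in $W(xq^{2\mu})$ for any dominant $x\in Wx_\lambda$. We claim that for such $\nu$ there is $\zeta_\nu\in Z\otimes Z$
which vanishes at $(x_\lambda q^{2\nu},x_\lambda)$ but not at $(x_0q^{2\mu},x_0)$.

Suppose not. Then the kernel of the map $Z\otimes Z\to B$ given by the first point lies in the maximal ideal of the second point. This map is finite, so by lying over there is a homomorphism $B\to k$
which takes $x_\lambda$ to a point $y$ with $y\in Wx_0$ and $yq^{2\nu}\in W(x_0q^{2\mu})$. Write $y=w_1x_0$ and apply lemma \ref{lemma_dominant} to $x_0$ and $w_1^{-1}\nu$.
We obtain $w\in W$ with $y=wx_0$ and $\nu=w\mu$. The point $x=w^{-1}x_\lambda$ specializes to $x_0$. It is dominant, because a relation $xq^{2\beta}=w'x$ would specialize to the same relation for $x_0$.
But $x_\lambda q^{2\nu}=w(xq^{2\mu})$, so $\nu$ is not discarded. This proves the claim.

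An element $h\in\cN_\mu$ maps $L$ to the sum of the generalized eigenspaces of $V(\mu)\otimes L$ belonging to discarded weights. If $\zeta$ is a high power of $\prod\zeta_\nu$,
then $\zeta h$ kills $L$ for all such $h$. This means that $\zeta h\in A_\mu\otimes I_\lambda$.
\end{proof}

\begin{proposition}
\label{prop_strict}
If $I_\lambda\subset I'\subsetneq I$ are left ideals of $U$, then $\gd(\hat I/\hat I')\ge n+r$.
\end{proposition}
\begin{proof}
Enlarging $I'$, we may assume that $M=I/I'$ is simple. Since $k$ is uncountable and algebraically closed, $M$ has a central character. Represent it by a dominant point $x_0\in T(k)$.

The module $\hat I/\hat I'$ is the quotient of $A\otimes M$ by the image of $\cN\cap(A\otimes I)$. In degree $\mu$ this image is killed by the element $\zeta$ of lemma \ref{lemma_zeta}.
On $V(\mu)\otimes M$ it acts as the element $\zeta(-,x_0)\in Z$, which is invertible on $\Loc_{x_0}(M)_\mu$. So the image projects to zero in $\Loc_{x_0}(M)$, and we get a surjection of $R$-modules
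$$
\hat I/\hat I'\ \twoheadrightarrow\ \Loc_{x_0}(M).
$$
Choose $u\in I\setminus I'$, say $u\in R_{t_0}$. Then $R_tu\subset\hat I\cap R_{t+t_0}$, and corollary \ref{cor_bernstein} gives the required lower bound for the dimension of its image.
\end{proof}

\begin{proposition}
\label{prop_upper}
We have $\gd(R/\cN)\le n+r+d(\lambda)$.
\end{proposition}
\begin{proof}
Fix a dominant $x\in Wx_\lambda$. For $\|\mu\|\le t$ put $V=V(\mu)$, and let $H$ be the image of $V\otimes\cE^t$ in $\Hom_\KK(L,\Loc_x(L)_\mu)$. It is enough to show that
$\dim_kH=O(t^{n+a+b})$, uniformly in $\mu$. This follows from (\ref{eq_Rt}) and (\ref{eq_finite}), since there are $O(t^r)$ weights $\mu$, and composition with an invertible operator $K_\nu$ on $L$
does not change dimensions.

The action map $(V\otimes\cE^t)\otimes L\to V\otimes L$ is $U$-linear, so $H$ is a quotient of the finite dimensional $U$-module $V\otimes\cE^t$. Its simple summands $V(\eta)$ have $\|\eta\|=O(t)$,
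hence dimension $O(t^n)$. It remains to prove that there are $O(t^{a+b})$ summands.

\medskip
\textit{Replacing the projection.}
The tensor product of $V$ with the Verma module $M(\lambda)$ has a filtration with one quotient $V_\nu\otimes M(\lambda q^\nu)$ for each weight $\nu$ of $V$. At most $|W|$ of the points $x_\lambda q^{2\nu}$ lie in any one orbit.
So each generalized eigenspace of $V\otimes L$ is killed by the $|W|$-th power of its maximal ideal. Lemma \ref{lemma_interp} with $\nu_0=\mu$ now gives $z\in B_{O(t)}\otimes(Z\cap U_{O(t)})$
which is invertible on $\Loc_x(L)_\mu$ and zero on the other generalized eigenspaces.

Let $h\in V\otimes\cE^t$ be a highest weight vector of weight $\eta$. Its image in $H$ is non-zero exactly when the $U$-linear map
$$
\Phi_h\colon Uh\otimes L\to V\otimes L,\qquad h'\otimes l\mapsto z(h'l),
$$
is non-zero.

\medskip
\textit{Detecting $\Phi_h$.}
For $\nu\in W\mu$ let $f_\nu\colon V\otimes L\to V_\nu\otimes\KK v\cong\KK$ be the projection along the other products of weight spaces. We claim that if $\Phi_h\ne0$, then $f_\nu(z(hl))\ne0$ for some $\nu\in W\mu$ and $l\in L_{\lambda q^{\nu-\eta}}$.

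Let $\lambda q^\nu$ be a maximal weight of the image of $\Phi_h$, and $\xi\ne0$ a vector of this weight in the image. It is killed by all $E_i$. Decompose $\xi$ according to the weights of $L$, and take a component of maximal weight.
This component is killed by all $1\otimes E_i$, so it lies in $V_\nu\otimes\KK v$, as $L$ is simple. In particular $\nu$ is a weight of $V$. Since $\xi\in\Loc_x(L)_\mu$ has central character $x_\lambda q^{2\nu}$,
lemma \ref{lemma_dominant} shows that $\nu\in W\mu$. Thus $f_\nu\Phi_h\ne0$.

By maximality of the weight, $f_\nu\Phi_h$ kills $\sum_iF_i(Uh\otimes L)$. The formula for $\Delta F_i$ shows that this subspace together with $h\otimes L$ spans $Uh\otimes L$.
So $f_\nu\Phi_h$ is non-zero on $h\otimes L$, and the claim follows by comparing weights.

\medskip
\textit{Counting.}
Choose a basis of each $L_{\lambda q^{\nu-\eta}}$ which consists of words in the $F_i$ applied to $v$. These words have length $O(t)$. For a basis vector $l$ the map $h\mapsto f_\nu(z(hl))$ is $k$-linear.
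It takes values in $B_{O(t)}$, because $z(hl)\in V\otimes B_{O(t)}U_{O(t)}v$. By the claim, the multiplicity of $V(\eta)$ in $H$ is at most
$$
\dim_kB_{O(t)}\cdot\sum_{\nu\in W\mu}\dim_\KK L_{\lambda q^{\nu-\eta}}.
$$
For fixed $\nu$, different $\eta$ give different weight spaces of $L$, all of depth $O(t)$. So the sum over $\eta$ is $O(t^b)\cdot O(t^a)$.
\end{proof}

\subsection{Krull dimension}

For the lower bound we use the following case of a theorem of Yakimov (\cite{Yak}), valid over any field when $q$ is not a root of unity. The augmentation ideal of $U^-$ is generated by
homogeneous elements $y_1,\dots,y_N$ such that each $y_i$ is normal modulo the ideal $(y_1,\dots,y_{i-1})$.

\begin{proposition}
\label{prop_lower}
We have $\Kdim U/I_\lambda\ge d(\lambda)$.
\end{proposition}
\begin{proof}
For a Noetherian module $M$ over an algebra $\Lambda$, let $\cP(M)$ be the poset of submodules of the form $JM$, with $J\subset\Lambda$ a two-sided ideal. It has two properties.
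\begin{enumerate}[(i)]
\item If $M'$ is a quotient of $M$, then $\dev\cP(M)\ge\dev\cP(M')$. Indeed, the map $X\mapsto\Ann(M'/X)M$ is strictly monotone.
\item If $y$ is normal modulo $\Ann M$ and acts injectively on $M$, and $M\ne yM$, then $\dev\cP(M)\ge\dev\cP(M/yM)+1$. Indeed, for every $j$ multiplication by $y^j$ embeds
$\cP(M/yM)$ into the interval $[y^{j+1}M,\,y^jM]$.
\end{enumerate}

First let $\Lambda=Z$. Then $\dev\cP(M)$ is at least the dimension of the support of $M$. To see this, pass to a non-zero torsion-free quotient over $Z/\mathfrak p$, where $\mathfrak p$ is a prime of the support of maximal dimension.
Then apply (ii) to a non-zero non-unit of $Z/\mathfrak p$ and use induction.

Now let $\Lambda=U^-\otimes Z$, and let $M$ be a cyclic graded $(U^-\otimes B)$-module. Write $a(M)$ for the growth degree of $M\otimes_B\KK$, with $a(M)=-\infty$ if this space is zero. We claim that
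$$
\dev\cP(M)\ge a(M)+b.
$$
We may assume $a(M)\ge0$. If all $y_i$ kill $M$, then $M$ is a finite $Z$-module with support of dimension $b$ and $a(M)=0$, so the claim holds. Otherwise let $y=y_i$ be the first element which does not kill $M$,
and use descending induction on $i$. The $y$-power torsion $M_0\subset M$ is a graded submodule, killed by some $y^j$. Put $\bar M=M/M_0$.

Suppose that $a(\bar M)=a(M)$. The Hilbert series of $(\bar M/y\bar M)\otimes_B\KK$ is that of $\bar M\otimes_B\KK$ multiplied by $1-X^{\deg y}$. So $\bar M/y\bar M$ has non-zero rank and growth degree $a(M)-1$,
and we conclude by (i), (ii) and induction. Suppose instead that $a(\bar M)<a(M)$. Up to a shift of grading, $y^jM$ is isomorphic to $\bar M$ as a $B$-module, so $a(M/y^jM)=a(M)$.
It follows that $a(M/yM)=a(M)$, and we conclude by (i) and induction.

Apply the claim to $M=Uv=U^-Bv\subset L$, for which $a(M)=a$. To $X\in\cP(M)$ assign the right ideal $\{u\in U : uM\subset X\}$. It contains $I_\lambda$, and its product with $M$ is $X$.
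So $\cP(M)$ embeds into the poset of right ideals of $U/I_\lambda$, which suffices by \ref{par_ideals}.
\end{proof}

\begin{theorem}
\label{thm_main}
Let $q$ be not a root of unity, $\KK\supset k$ an algebraically closed field and $\lambda\in T(\KK)$. Then
$$
\Kdim\, U/\Ann_UL(\lambda)\ =\ \GKdim L(\lambda)+\mathrm{tr.deg}_k\,k(\lambda).
$$
\end{theorem}
\begin{proof}
Apply proposition \ref{prop_gap} to the map $I\mapsto\hat I$ on the poset of left ideals containing $I_\lambda$. By proposition \ref{prop_strict} we may take $e=n+r$.
Proposition \ref{prop_upper} then gives $\Kdim U/I_\lambda\le d(\lambda)$. The opposite inequality is proposition \ref{prop_lower}.
\end{proof}

\begin{corollary}
\label{cor_U}
Let $k_0$ be any field of characteristic $0$, and let $q\in k_0^\times$ be not a root of unity. Let $U_q(\g)$ be the quantum group over $k_0$ with generators $K_\mu$ indexed by any lattice between $Q$ and $P$. Then
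$$
\Kdim U_q(\g)=n+r=\dim\bb.
$$
\end{corollary}
\begin{proof}
The simply connected form is free of finite rank over each of the other forms, on both sides. So they all have the same Krull dimension (\cite[6.5.3]{MR}), and we take the lattice $P$.

First let $k_0=k$, and let $\lambda$ be a generic point of $T$. Then $b=r$. The Verma module $M(\lambda)$ is simple, since $x_\lambda q^{-2\beta}\notin Wx_\lambda$ for $\beta\ne0$. So $a=n$.
The functional $\varphi_\lambda$ specializes to $\varphi_{q^\mu}$ for every $\mu\in P^+$. Hence $I_\lambda$ kills all $V(\mu)$ and is zero, and the theorem gives the claim.

In general, extension of scalars to an uncountable algebraically closed field is strictly monotone on left ideals, which gives the upper bound.
The proof of proposition \ref{prop_lower} does not use the assumptions on the ground field, and it gives the lower bound over $k_0$.
\end{proof}

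Joseph and Letzter proved the quantum version of Duflo's theorem (\cite{JL2}): if $k_1$ is a field of characteristic $0$ and $q$ is an indeterminate, then over the algebraic closure of $k_1(q)$ every primitive ideal
of the simply connected quantum group is the annihilator of some $L(\lambda)$. Notice that any algebraically closed field in which $q$ is transcendental over $\mathbb Q$ is of this form.

\begin{corollary}
\label{cor_all}
Assume that $q\in k$ is transcendental over $\mathbb Q$. Then for every proper two-sided ideal $I\subset U$
$$
\Kdim U/I=\max\,\{\,d(\lambda)\ :\ I\cdot L(\lambda)=0\,\},
$$
where $\lambda$ runs over the points of $T$ in algebraically closed extensions of $k$.
\end{corollary}
\begin{proof}
The Krull dimension of a Noetherian ring is the maximum of the Krull dimensions of its prime factor rings. So it is enough to show that every prime ideal $\mathfrak P\subset U$ is of the form $I_\lambda$.

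Let $\KK$ be the algebraic closure of the field of fractions of $Z/(Z\cap\mathfrak P)$. The ring $(U/\mathfrak P)\otimes_Z\KK$ is a quotient of $\KK\otimes U$, and it contains the prime ring $U/\mathfrak P$.
Some product of its minimal primes is zero, so one of them meets $U/\mathfrak P$ trivially. This gives a prime ideal $\mathfrak Q\subset\KK\otimes U$ with a central character and with $\mathfrak Q\cap U=\mathfrak P$.
As $\KK$ is uncountable, $\mathfrak Q$ is an intersection of primitive ideals (\cite[\S9.1]{MR}). They are annihilators of modules $L(\lambda)$ with this central character, and there are only finitely many such $\lambda$.
Since $\mathfrak Q$ is prime, it equals one of them.
\end{proof}

\subsection{Example: $\mathfrak{sl}_2$}

Here $n=r=1$. We identify $T$ with $k^\times$ by means of $e^\omega$, and $P^+$ with $\NN$. The Weyl group acts by $x\mapsto x^{-1}$, and the point $q^{2\mu}$ for $\mu=m\omega$ becomes the number $q^m$.
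The algebra $A$ is the quantum plane, and $V(m)$ has central character $q^{m+1}$.

\begin{nparagraph}[Localization of the trivial module.]
A point $x$ is dominant unless $x^2\in\{q^{-2},q^{-4},\dots\}$. The central character of the trivial module is the orbit $\{q,q^{-1}\}$, in which only $q$ is dominant. We have $\Loc_q(k)=A$, with growth degree $2$,
the least value allowed by theorem \ref{thm_bernstein}. At the other point $q^{-1}$ we would have to take the part of $V(m)$ with central character $q^{m-1}$, and it is zero for all $m>0$.
So dominance cannot be dropped from proposition \ref{prop_conservative}.
\end{nparagraph}

\begin{nparagraph}[Factor rings.]
There are three cases. If $\lambda\in T(k)$ and $L(\lambda)$ is finite dimensional, then $d(\lambda)=0$ and $U/I_\lambda$ is a matrix algebra. If $\lambda\in T(k)$ and $L(\lambda)$ is a Verma module, then $d(\lambda)=1$.
If $\lambda$ is generic, then $d(\lambda)=2$ and $I_\lambda=0$. In the last case the localizations $\hat I/\hat I'$ of non-zero subquotients of $U$ have growth degrees between $2$ and $4$.
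This recovers the known value $\Kdim U_q(\mathfrak{sl}_2)=2$, while the Gelfand--Kirillov dimension of this algebra is $3$.
\end{nparagraph}

\end{document}
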